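\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\kk}{\underline{k}}
\newcommand{\V}{\mathcal{V}}

\title{\bf A second main theorem in higher codimension\\ for products of entire curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be the product of $p$ transcendental entire curves in projective manifolds. We show that $F$ meets a very general member of a freely moving family of subvarieties of codimension $p$ at least as often as B\'ezout's theorem predicts, even if only transversal intersections are counted. For linear sections we obtain a defect relation with the optimal constant $2p+2$. No growth or non-degeneracy condition is imposed. One consequence is a B\'ezout theorem for two entire curves in the projective plane.
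\end{abstract}

\noindent
\textbf{\textit{Keywords:}} entire curve, geometric defect, higher codimension, Lelong number, inverse branch.

\noindent
\textbf{\textit{Mathematics Subject Classification 2020:}} 32H30, 32U40, 32U25.

\section{Introduction}

Let $X_1,\ldots,X_p$ be complex projective manifolds and let $f_j:\C\to X_j$ be transcendental holomorphic curves. Put $X:=X_1\times\cdots\times X_p$ and
\[
F:\C^p\to X,\qquad F(z):=\big(f_1(z_1),\ldots,f_p(z_p)\big).
\]
If $V\subset X$ has codimension $p$, the condition $F(z)\in V$ is a system of $p$ transcendental equations in $p$ unknowns. We ask how many distinct solutions it has. For $p=1$ this is the basic question of Nevanlinna theory. For $p=2$ it includes counting the intersections of two entire curves on a surface, so that the target is itself transcendental.

Fix embeddings $X_j\subset\P^{n_j}$. Let $\omega_j$ be the normalized Fubini--Study forms and let $\omega:=\sum\omega_j$ on $P:=\prod\P^{n_j}$. For $t=(t_1,\ldots,t_p)$, denote by $\D_t$ the polydisc of multi-radius $t$. Suppose that $V$ is an analytic subspace of $X$ given locally by $p$ equations $s=0$. Let $n_F(t,V)$ be the number of \emph{simple} zeros of $s\circ F$ in $\D_t$. For a smooth real $(p,p)$-form $\Omega$ on $X$, set
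\[
N_F(r,V):=\int_{[1,r]}n_F(t,V)\,\frac{dt}{t},\qquad
T_F(r,\Omega):=\int_{[1,r]}\frac{dt}{t}\int_{\D_t}F^*\Omega ,
\]
where $[1,r]:=\prod[1,r_j]$ and $dt/t:=\prod dt_j/t_j$. In terms of the usual characteristic functions,
\[
T_F(r):=T_F(r,\omega^p)=p!\,T_{f_1}(r_1)\cdots T_{f_p}(r_p).
\]
Our targets come in families, and we fix a closed form $\Omega$ in the class of the general member. Then $T_F(r,\Omega)$ is the count predicted by B\'ezout's theorem. We call
\[
\theta_F(V):=\liminf_{r_1,\ldots,r_p\to\infty}\frac{\max\{T_F(r,\Omega)-N_F(r,V),\,0\}}{T_F(r)}
\]
the \emph{transversal defect} of $V$. Multiple solutions are not counted at all, so $\theta_F$ dominates the geometric defect, that is, the defect of truncation one.

For one curve much is known. Huynh and Vu \cite{HV} proved that a very general member of a very ample linear system has geometric defect zero, and that very general subvarieties of codimension at least two are almost missed. Their motivation was the conjecture that Cartan's theorem holds with truncation one for Zariski dense curves. On surfaces this conjecture was recently proved by Guo, Hou and Xie \cite{GHX}.

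In higher codimension the second main theorem fails for general maps. A Fatou--Bieberbach map $\C^2\to\C^2$ omits an open set, and B\'ezout's upper bound fails as well \cite{CS}. The classical positive results assume that the top characteristic function dominates the lower ones. They give equidistribution, with multiplicities, for targets outside a set of measure zero or capacity zero; see \cite{Chern,GK,MSS,BS}. Such statements do not say whether the exceptional targets are confined to algebraic sets, or whether their defects obey a defect relation. We prove both for products of curves.

Embed $P$ in $\P^N$ by the Segre map. Let $\Gr$ be the Grassmannian of linear subspaces $\Lambda_a\subset\P^N$ of codimension $p$. Put $V_a:=X\cap\Lambda_a$ and $\Omega:=\omega^p$. A \emph{pencil} is a line of $\Gr$. It consists of the $\Lambda_a$ lying between two fixed subspaces of codimensions $p+1$ and $p-1$. The \emph{degree} of a closed $(1,1)$-current $R$ on $\Gr$ is its intersection number with a pencil, and $\nu(R,a)$ denotes its Lelong number at $a$.

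\begin{theorem}\label{th-linear}
There is a positive closed $(1,1)$-current $R$ on $\Gr$, of degree at most $2p+2$, such that
\[
\theta_F(V_a)\le\nu(R,a)\qquad\text{for every }a\in\Gr .
\]
In particular, $\theta_F(V_a)=0$ outside the set $\mathcal A:=\{a:\nu(R,a)>0\}$, which is a countable union of proper algebraic subsets. For every pencil $\Pi\not\subset\mathcal A$,
\begin{equation}\label{eq-relation}
\sum_{a\in\Pi}\theta_F(V_a)\le 2p+2 .
\end{equation}
For each $p$ there are examples with equality in \eqref{eq-relation}.
\end{theorem}

For $p=1$ this contains \cite[Th.~1.1]{HV}. For $X=\P^1$, inequality \eqref{eq-relation} contains Nevanlinna's theorem that a meromorphic function has at most four totally ramified values.

The second result concerns arbitrary algebraic families satisfying the submersion hypothesis of \cite[Th.~1.2]{HV}.

\begin{theorem}\label{th-family}
Let $Z$ be a smooth irreducible quasi-projective variety. Let $\V\subset X\times Z$ be a smooth closed algebraic subvariety of pure codimension $p$ whose projection to $X$ is a submersion. Denote by $V_a\subset X$ its fibre over $a\in Z$. Then for every $\epsilon>0$, the set $\{a:\theta_F(V_a)\ge\epsilon\}$ is contained in a proper algebraic subset of $Z$. In particular, $\theta_F(V_a)=0$ for $a$ outside a countable union of such subsets.
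\end{theorem}

Take $X=\P^2\times\P^2$, $Z=\mathrm{PGL}_3(\C)$, $\V=\{(x,y,\gamma):x=\gamma y\}$ and $\Omega=\omega_1^2+\omega_1\wedge\omega_2+\omega_2^2$. We obtain the following theorem of B\'ezout and Picard type.

\begin{corollary}\label{cor}
Let $f,g:\C\to\P^2$ be transcendental. Let $N_\gamma(r_1,r_2)$ be the counting function of the pairs $(z,w)$ at which $f$ and $\gamma\circ g$ cross transversally. For $\gamma$ outside a countable union of proper algebraic subsets of $\mathrm{PGL}_3(\C)$,
\[
\limsup_{r_1,r_2\to\infty}\frac{N_\gamma(r_1,r_2)}{T_f(r_1)\,T_g(r_2)}\ge1 .
\]
The $\gamma$ for which there are only finitely many such pairs lie in a single proper algebraic subset.
\end{corollary}

Exceptional $\gamma$ do occur, since the curves $(z,e^z)$ and $(z,e^z+1)$ are disjoint. The closest earlier result we know is Dujardin's theorem \cite{Duj} that strongly approximable laminar currents with continuous potentials intersect geometrically. We make no assumption on potentials. On the other hand, our theorems do not decide whether a \emph{prescribed} target is exceptional. In particular, they do not settle the truncation-one conjecture in dimension three or more.

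Let us describe the proofs. We first close up large discs of each $f_j$ into rational curves of $\P^{n_j}$ of almost the same area. The resulting algebraic system defines a branched covering of the parameter space. The degree of its discriminant is at most a constant times the area of $F$, and $R$ is a limit of normalized discriminants. Near a point where $R$ has small Lelong number, most algebraic solutions extend holomorphically to a ball whose radius does not depend on the degree. This step adapts the inverse branch method of complex dynamics \cite{BD,Dinh,DNT}, together with a lemma of Sibony and Wong \cite{SW}. Solutions defined on a fixed ball survive the perturbation which leads back to $F$.

Section~\ref{sec-prep} contains the closing construction and the count of inverse branches. Theorem~\ref{th-family} is proved in Section~\ref{sec-family} and Theorem~\ref{th-linear} in Section~\ref{sec-linear}.

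\section{Rational approximation and inverse branches}\label{sec-prep}

We begin with one transcendental curve $f:\C\to\P^n$. Its area function $A(t):=\int_{\D_t}f^*\omega$ is continuous, strictly increasing and unbounded. For an integer $k\ge1$, define $s_k$ by $A(s_k)=k^4$. Call $k$ \emph{admissible} if $s_{k+1}\ge e^{4/k^2}s_k$, and then put
\[
t_k':=e^{1/k^2}s_k,\qquad t_k:=e^{2/k^2}s_k,\qquad I_k:=[t_k,s_{k+1}).
\]
On $[s_k,s_{k+1}]$ we have $A=k^4+O(k^3)$. Throughout the paper, implicit constants are independent of $k$.

\begin{lemma}\label{le-radii}
There is a set $E$ of finite logarithmic measure with the following property. For each $k_0$, the integral of $A(t)\,dt/t$ over the part of $[1,r]$ not covered by the $I_k$ with $k\ge k_0$ admissible is $o(T_f(r))$ as $r\to\infty$ outside $E$.
\end{lemma}

\begin{proof}
For $k\ge k_0$, the uncovered part of $[s_k,s_{k+1}]$ has logarithmic measure at most $4/k^2$, so it contributes at most $64k^2$. Only $k\le A(r)^{1/4}$ occur. Hence the integral is at most $64A(r)^{3/4}$ plus a constant depending on $k_0$. Take $E:=\{r\ge2:A(r)>T_f(r)^{5/4}\}$. Its logarithmic measure is at most $\int_2^\infty T_f^{-5/4}\,dT_f<\infty$.
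\end{proof}

\begin{lemma}\label{le-close}
For every large admissible $k$ there are holomorphic maps $g:\P^1\to\P^n$ and $\tau:\D_{t_k}\to\mathrm{GL}_{n+1}(\C)$ such that:
\begin{itemize}
\item[(a)] $f(z)=\tau(z)g(z)$ and $\|\tau(z)-\mathrm{Id}\|\le e^{-k/2}$ on $\D_{t_k}$;
\item[(b)] $\deg g=k^4+O(k^3)$, and the area of $g$ outside $\D_{t'_k}$ is $O(k^3)$;
\item[(c)] $\int_{\P^1}g^*\phi-\int_{\D_{t_k}}f^*\phi=O(k^3)\|\phi\|_{C^1}$ for every smooth $2$-form $\phi$ on $\P^n$.
\end{itemize}
These properties persist when $(g,\tau)$ is replaced by $(\gamma g,\tau\gamma^{-1})$ with $\gamma$ close enough to $\mathrm{Id}$.
\end{lemma}

\begin{proof}
Let $\ell(u)$ be the length of $f|_{\partial\D_u}$. The Cauchy--Schwarz inequality gives $\ell(u)^2\le CuA'(u)$. Integrating against $du/u$, we find $u\in[e^{3/k^2}s_k,e^{4/k^2}s_k]$ with $\ell(u)=O(k^3)$. Thus $f(\partial\D_u)$ is covered by $O(k^8)$ balls of radius $k^{-5}$. For the unitarily invariant probability measure, a hyperplane comes within $k^{-5}$ of one such ball with probability $O(k^{-10})$. By Crofton's formula, the mean number of intersections of a hyperplane with $f|_{\D_u}$ is $A(u)$. So there is a hyperplane at distance at least $k^{-5}$ from $f(\partial\D_u)$ which meets $f|_{\D_u}$ at most $k^4+O(k^3)$ times, counted with multiplicity.

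Choose unitary coordinates in which this hyperplane is $\{x_0=0\}$, and write $f=[1:\varphi]$. Then $|\varphi|=O(k^5)$ on $\partial\D_u$. Let $\varphi_0$ be the sum of the principal parts of $\varphi$ in $\D_u$. We have
\[
\varphi-\varphi_0=\sum_{i\ge0}c_iz^i,\qquad c_i=\frac1{2\pi\sqrt{-1}}\int_{\partial\D_u}\frac{\varphi(\zeta)}{\zeta^{i+1}}\,d\zeta=O(k^5u^{-i}).
\]
Since $t_k/u\le e^{-1/k^2}$, the tail $\kappa(z):=\sum_{i>k^3}c_iz^i$ is $O(k^7e^{-k})$ on $\D_{t_k}$. Put
\[
g:=[1:\varphi-\kappa],\qquad \tau(z)(x_0,x'):=(x_0,\,x'+x_0\kappa(z)).
\]
Then $g$ is rational of degree at most $k^4+O(k^3)$, and (a) holds with room to spare.

The rest uses only (a) and this degree bound. Put $\eta:=k^2e^{-k/2}$. On $\D_{t'_k}$, Cauchy's estimate gives $\|\tau'\|=O(\eta/t_k)$. Hence $g'$ differs from the image of $f'$ under $\tau(z)^{-1}$ by $O(\eta/t_k)$. It follows that on this disc
\[
|g^*\phi-f^*\phi|\le C\eta\,\|\phi\|_{C^1}\big(f^*\omega+t_k^{-2}\,dx\wedge dy\big).
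\]
The right-hand side has integral $o(1)\|\phi\|_{C^1}$. Taking $\phi=\omega$ shows that $g$ has area at least $k^4-o(1)$ on $\D_{t'_k}$, which gives (b). Outside $\D_{t'_k}$, both $g$ and $f|_{\D_{t_k}}$ have area $O(k^3)$, and (c) follows.
\end{proof}

We return to $p$ curves. From now on $k=(k_1,\ldots,k_p)$, where $k_j$ is admissible for $f_j$ and $\kk:=\min k_j$ is large. The multi-radii $t_k,t'_k$ and the box $I_k$ are defined coordinatewise. Put
\[
A_k:=p!\prod_j k_j^4,\qquad G:=g_1\times\cdots\times g_p:(\P^1)^p\to P,
\]
with $g_j$ given by Lemma~\ref{le-close}. Apply that lemma to one factor at a time and use Fubini's theorem. For every fixed smooth $2p$-form $\Phi$ on $P$ we get
\begin{equation}\label{eq-compare}
\int_{\D_{t'_k}}G^*\Phi=\int_{(\P^1)^p}G^*\Phi+O(A_k/\kk)=\int_{\D_{t_k}}F^*\Phi+O(A_k/\kk).
\end{equation}

We now turn to inverse branches. The lines through a point of $\C^m$ carry the Fubini--Study probability measure. For a positive closed $(1,1)$-current $S$, let $\nu(S,a,\rho)$ be its mass on the ball $B(a,\rho)$ divided by that of a hyperplane through $a$. This quantity decreases to $\nu(S,a)$ as $\rho\to0$. For a divisor, it is the mean number of intersections in $B(a,\rho)$ with a line through $a$. The next lemma goes back to \cite{SW}.

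\begin{lemma}\label{le-SW}
For $0<\eta<1$ there is $c_1=c_1(m,\eta)\in(0,1)$ with the following property. Let $h$ be a holomorphic germ at $b\in\C^m$. Suppose that on each line through $b$ in a set of measure at least $\eta$, the germ extends to the disc of radius $\rho$ and is bounded there by $M$. Then $h$ extends to $B(b,c_1\rho)$ and is bounded there by $2M$.
\end{lemma}

\begin{proof}
Let $h_i\ne0$ be the homogeneous part of $h$ of degree $i\ge1$. The function $u:=i^{-1}\log(|h_i(v)|/\|v\|^i)$ is plurisubharmonic with respect to the Fubini--Study form of $\P^{m-1}$. Hence $\int(\sup u-u)\le C_m$. On the given lines, $u\le i^{-1}\log M-\log\rho$. Therefore $|h_i(v)|\le M(e^{C_m/\eta}\|v\|/\rho)^i$ for all $v$, and we can take $c_1=e^{-C_m/\eta}/2$.
\end{proof}

For each $j$, fix a union $H_j$ of $2n_j+1$ hyperplanes of $\P^{n_j}$ in general position. Let $t'_{k,j}$ be the $j$-th coordinate of $t'_k$, and put
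\[
Q_j^0:=\{\infty\}\cup\big\{\zeta\in\C:(\zeta/t'_{k,j})^{k_j^3}\in\{1,2\}\big\}.
\]
This set has only $2k_j^3+1$ points. Avoiding it will keep the branches inside $\D_{t_k}$.

Let $\overline Z$ be a projective manifold of dimension $m$, and let $\Sigma$ be a smooth projective variety of pure dimension $m$. Consider morphisms $\pi:\Sigma\to\overline Z$ and $z:\Sigma\to(\P^1)^p$, and finite sets $Q_j\supset Q_j^0$ in $\P^1$. Assume that each component of $\Sigma$ maps onto $\overline Z$ and lies in no $z_j^{-1}(Q_j)$. Define the effective divisor
\begin{equation}\label{eq-D}
D:=\pi_*\Big(2\,\Ram_\pi+\sum_jz_j^*Q_j\Big),
\end{equation}
where $\Ram_\pi$ is the Jacobian divisor. Call $b\in\overline Z$ \emph{general} if $\pi^{-1}(b)$ misses the divisor in parentheses. Each $\xi\in\pi^{-1}(b)$ then determines a local inverse of $\pi$. Its composition with $z$ is a germ $\sigma_\xi:(\overline Z,b)\to(\P^1)^p$.

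\begin{proposition}\label{pr-branches}
For $\epsilon>0$ there are $c\in(0,1/2)$ and $C>0$, depending only on $m$, $\epsilon$ and the $H_j$, with the following property. Let $B(a_0,\rho)$ be relatively compact in a chart of $\overline Z$, and let $b\in B(a_0,c\rho)$ be general. Consider the points $\xi\in\pi^{-1}(b)$ with $z(\xi)\in\D_{t'_k}$. With at most $(1+\epsilon)\,\nu(D,a_0,\rho)$ exceptions, $\sigma_\xi$ extends to a holomorphic map
\[
\sigma_\xi:B(a_0,2c\rho)\to\D_{t_k}.
\]
If moreover $Q_j\supset g_j^{-1}(H_j)$ for all $j$, these maps satisfy
\begin{equation}\label{eq-Lip}
\dist\big(G\sigma_\xi(a),G\sigma_\xi(b)\big)\le C|a-b|/\rho .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\eta>0$ with $(1-\eta)^{-1}<1+\epsilon$, and put $\rho_1:=(1-c)\rho$, with $c$ to be chosen. Let $\Delta$ be the disc of radius $\rho_1$ centred at $b$ in a line through $b$. For almost every line, $\pi^{-1}(\Delta)$ is a smooth curve and a finite branched covering of $\Delta$. By the projection formula, $\deg D|_\Delta$ is twice the total ramification of this covering plus the degrees of the $z_j^*Q_j$ on it.

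Say that $\xi$ is \emph{good} for the line if its component in $\pi^{-1}(\Delta)$ has degree one and meets no $z_j^{-1}(Q_j)$. A component of degree $e\ge2$ has ramification at least $e-1\ge e/2$. So at most $\deg D|_\Delta$ points $\xi$ fail to be good. Average over the lines. The number of $\xi$ whose good lines have measure less than $\eta$ is at most
\[
(1-\eta)^{-1}\nu(D,b,\rho_1)\le(1-\eta)^{-1}(1-c)^{2-2m}\nu(D,a_0,\rho)\le(1+\epsilon)\nu(D,a_0,\rho)
\]
if $c$ is small. These are the exceptions.

Take any other $\xi$ with $z(\xi)\in\D_{t'_k}$, and let $\sigma_j$ be the coordinates of $\sigma_\xi$. On a good line, $w_j:=(\sigma_j/t'_{k,j})^{k_j^3}$ is holomorphic on $\Delta$, omits $1$ and $2$, and satisfies $|w_j(b)|<1$. By Schottky's theorem, $|w_j|\le C_0$ on the disc of radius $\rho_1/2$, where $C_0$ is absolute. By Lemma~\ref{le-SW}, both $\sigma_j$ and $w_j$ extend to $B(b,c_1\rho_1/2)$, and $|w_j|\le2C_0$ there. As $\kk$ is large,
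\[
|\sigma_j|\le(2C_0)^{1/k_j^3}\,t'_{k,j}<e^{1/k_j^2}\,t'_{k,j}.
\]
So $\sigma_\xi$ maps this ball into $\D_{t_k}$.

Suppose now that $Q_j\supset g_j^{-1}(H_j)$. On a good line, $g_j\sigma_j$ omits $H_j$. The discs omitting $H_j$ form a normal family of maps to $\P^{n_j}$ \cite{Duf}. Hence there is $c_2=c_2(H_j)>0$ such that $g_j\sigma_j$ sends the disc of radius $c_2\rho_1$ into the unit ball of the unitary affine chart centred at $g_j\sigma_j(b)$. By Lemma~\ref{le-SW}, its affine coordinates are holomorphic and bounded by $2$ on $B(b,c_1c_2\rho_1)$. Schwarz's lemma gives \eqref{eq-Lip} on this ball. For small $c$, all the balls above contain $B(a_0,2c\rho)$.
\end{proof}

The last lemma of this section passes from the radii $t_k$ to the integrated functions.

\begin{lemma}\label{le-limit}
Let $D_k$ be effective divisors on $\overline Z$ of mass $O(A_k)$. There is a positive closed current $R$, a limit of convex combinations of the currents $[D_k]/A_k$ with $\kk\to\infty$, which has the following property. Let $V$ be a target with form $\Omega$, and let $a_0$ lie in a chart of $\overline Z$. Suppose that for every $\epsilon>0$ and every small $\rho>0$, the inequality
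\begin{equation}\label{eq-key}
n_F(t_k,V)\ge\int_{\D_{t_k}}F^*\Omega-(1+\epsilon)\,\nu(D_k,a_0,\rho)-\epsilon A_k
\end{equation}
holds when $\kk$ is large. Then $\theta_F(V)\le\nu(R,a_0)$.
\end{lemma}

\begin{proof}
Let all $r_j$ tend to infinity outside the exceptional sets of Lemma~\ref{le-radii}, and put $w_k(r):=\int_{I_k\cap[1,r]}dt/t$. By that lemma, for each $k_0$ the part of $[1,r]$ outside the boxes $I_k$ with $\kk\ge k_0$ contributes $o(T_F(r))$ to $T_F(r)$ and to $T_F(r,\Omega)$. Hence $\sum_kw_k(r)A_k\sim T_F(r)$, and the terms with $\kk<k_0$ are negligible. Along a suitable sequence of $r$, the currents
\[
R_r:=T_F(r)^{-1}\sum_kw_k(r)[D_k]
\]
converge to a current $R$ of the stated form.

For $t\in I_k$ we have $n_F(t,V)\ge n_F(t_k,V)$, and $\int_{\D_t\setminus\D_{t_k}}|F^*\Omega|=O(A_k/\kk)$. Integrating \eqref{eq-key} therefore gives
\[
T_F(r,\Omega)-N_F(r,V)\le\big((1+\epsilon)\nu(R_r,a_0,\rho)+\epsilon+o(1)\big)T_F(r).
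\]
By weak convergence and monotonicity in the radius, $\limsup\nu(R_r,a_0,\rho)\le\nu(R,a_0,2\rho)$. Let $\rho$ and $\epsilon$ tend to zero.
\end{proof}

\section{Proof of Theorem \ref{th-family}}\label{sec-family}

Let $\overline Z$ be a smooth projective compactification of $Z$, of dimension $m$. We construct divisors $D_k$ of mass $O(A_k)$ such that \eqref{eq-key} holds for $V=V_{a_0}$ and every $a_0\in Z$. Lemma~\ref{le-limit} then gives $\theta_F(V_a)\le\nu(R,a)$ on $Z$. The theorem follows, since $\{a:\nu(R,a)\ge\epsilon\}$ is a proper algebraic subset of $\overline Z$ by the theorems of Siu \cite{Siu} and Chow.

\medskip\noindent
\emph{Step 1: the divisors.} The map $G$ need not take values in $X$, so we extend the equations of $\V$ to $P$. Cover $\V$ by finitely many Zariski open sets $U_i\subset P\times Z$, with regular maps $s^i:U_i\to\C^p$ whose restrictions to $X\times Z$ define $\V\cap U_i$. The submersion hypothesis says that the partial differential $\partial_as^i$ has rank $p$ along $\V$. After shrinking $U_i$, it has rank $p$ on $U_i$. Then $Y_i:=\{s^i=0\}$ is smooth and $Y_i\to P$ is a submersion. Choose a smooth projective compactification $W_i$ of $Y_i$ to which the projections extend as morphisms $q:W_i\to P$ and $\pi:W_i\to\overline Z$.

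Replace each $g_j$ by a general translate close to it. By Kleiman's theorem \cite{Kl},
\[
\Sigma_i':=(\P^1)^p\times_PW_i
\]
is smooth of pure dimension $m$. Moreover, the sets $g_j^{-1}(H_j)$ are finite and no component of $\Sigma_i'$ lies over them. Put $Q_j:=Q_j^0\cup g_j^{-1}(H_j)$, a set of $O(k_j^4)$ points. Discard the components of $\Sigma'_i$ which do not dominate $\overline Z$ or which lie in some $z_j^{-1}(Q_j^0)$, and call the rest $\Sigma_i$. Over almost every $b\in Z$, no point with $z\in\D_{t'_k}$ has been lost. Let $D_k$ be the sum over $i$ of the divisors \eqref{eq-D}.

To bound its mass, fix an ample class $h_0$ on $\overline Z$. Choose an ample class $h$ on $W_i$ such that $h-\pi^*h_0$ and $h-(K_{W_i}-q^*K_P-\pi^*K_{\overline Z})$ are nef. By adjunction,
\[
\Ram_\pi\equiv K_{(\P^1)^p}+K_{W_i}-q^*K_P-\pi^*K_{\overline Z}\qquad\text{on }\Sigma_i .
\]
Since $-K_{(\P^1)^p}$ is nef, both $\Ram_\pi\cdot\pi^*h_0^{m-1}$ and the degree of $\Sigma_i\to\overline Z$ are at most
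\[
\int_{\Sigma'_i}h^m=\int_{(\P^1)^p}G^*q_*(h^m)=O(A_k).
\]
In the same way, a fibre of $z_j$ has degree $O(A_k/k_j^4)$ with respect to $h^{m-1}$. Thus $D_k$ has mass $O(A_k)$.

\medskip\noindent
\emph{Step 2: algebraic solutions near $a_0$.} Fix $a_0\in Z$, $\epsilon$ and $\rho$, and let $c$ be given by Proposition~\ref{pr-branches}. Choose smooth functions $0\le\chi_i\le1$ with compact support in $U_i$ such that $\sum\chi_i=1$ near $V_{a_0}\times\{a_0\}$. Let $\delta<c\rho$ be small, and let $\mu$ be a smooth probability measure with compact support in $B(a_0,\delta)$. Integration along the fibres of the submersions $Y_i\to P$ defines a smooth $(p,p)$-form
\[
\Phi:=\sum_iq_*(\chi_i\,\pi^*\mu)
\]
on $P$. For small $\delta$, its restriction to $X$ is $\int[V_b]\,d\mu(b)$. So $\Phi|_X=\Omega+d\alpha|_X$ for some smooth form $\alpha$ on $P$. Consider the weighted count
\[
M(b):=\sum_i\ \sum_{z\in\D_{t'_k},\ (G(z),b)\in Y_i}\chi_i(G(z),b).
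\]
We have $\int M\,d\mu=\int_{\D_{t'_k}}G^*\Phi$, and $G^*d\alpha$ has integral zero over $(\P^1)^p$. By \eqref{eq-compare}, when $\kk$ is large we can therefore choose a general $b\in B(a_0,\delta)$ with
\begin{equation}\label{eq-M}
M(b)\ge\int_{\D_{t_k}}F^*\Omega-\frac\epsilon2A_k .
\end{equation}
All but $(1+\epsilon)\nu(D_k,a_0,\rho)$ of the terms of $M(b)$ come from branches $\sigma$ as in Proposition~\ref{pr-branches}. There are $O(A_k)$ terms in all.

\medskip\noindent
\emph{Step 3: return to $F$.} In this step the constants may depend on $\epsilon$, $\rho$ and the $\chi_i$, but not on $\delta$, $k$ or the branch. We take $\delta$ small and then $\kk$ large.

Let $\sigma$ be a branch of index $i$ with $\chi_i(G\sigma(b),b)>0$. By \eqref{eq-Lip}, for $a\in B(a_0,2\delta)$ the point $(G\sigma(a),a)$ lies within $O(\delta)$ of $(G\sigma(b),b)$. It thus stays in a fixed compact subset of $U_i$, and $s^i(G\sigma(a),a)=0$ by analytic continuation. The linear map $L:=\partial_as^i(G\sigma(b),b)$ is surjective, with a uniformly bounded right inverse. Lemma~\ref{le-close}(a) gives, on $B(a_0,2\delta)$,
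\[
\Psi(a):=s^i\big(F\sigma(a),a_0\big)=-L(a-a_0)+O(\delta^2)+O(e^{-\kk/2}).
\]
Restrict $\Psi$ to $a_0+(\ker L)^\perp$. By Cauchy's estimates and the inverse function theorem, $\Psi$ has a zero $a_\sigma=a_0+O(\delta^2)$ at which its differential has rank $p$. By the chain rule, $z_\sigma:=\sigma(a_\sigma)\in\D_{t_k}$ is a simple zero of $s^i(F(\cdot),a_0)$. Since $F$ takes values in $X$, the point $z_\sigma$ is counted by $n_F(t_k,V_{a_0})$.

We claim that for fixed $i$ the map $\sigma\mapsto z_\sigma$ is injective. Because $\partial_as^i$ has rank $p$, the set
\[
S:=\{(z,a):a\in B(a_0,2\delta),\ (G(z),a)\in Y_i\}
\]
is a manifold of dimension $m$. The graph of each branch is thus a connected component of $S$. Suppose that $z_\sigma=z_{\sigma'}=z$. Then $a_\sigma$ and $a_{\sigma'}$ lie within $O(\delta^2)$ of $a_0$, on the same level set of the uniformly submersive map $s^i(G(z),\cdot)$. By the implicit function theorem they are joined by a path in this level set inside $B(a_0,\delta)$. So the two graphs lie in the same component of $S$, and $\sigma=\sigma'$.

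Finally, $\chi_i(G\sigma(b),b)\le\chi_i(F(z_\sigma),a_0)+O(\delta)$, and $\sum_i\chi_i(F(z),a_0)=1$ whenever $F(z)\in V_{a_0}$. Summing over all indices and branches, we obtain
\[
M(b)\le n_F(t_k,V_{a_0})+(1+\epsilon)\nu(D_k,a_0,\rho)+O(\delta)A_k .
\]
For small $\delta$, this and \eqref{eq-M} give \eqref{eq-key}. Theorem~\ref{th-family} is proved. \qed

\section{Proof of Theorem \ref{th-linear}}\label{sec-linear}

To get the optimal constant we cannot afford the hyperplanes $H_j$. We use instead the fact that the family of linear subspaces is invariant under the matrices $\tau(z)$. Let
\[
\Sigma:=\{(z,a)\in(\P^1)^p\times\Gr:\ G(z)\in\Lambda_a\}.
\]
This is a bundle of Grassmannians over $(\P^1)^p$. It is smooth and connected of dimension $m=\dim\Gr$, and its $p$ local equations have independent differentials. The projection $\pi:\Sigma\to\Gr$ has degree
\[
d:=p!\prod_j\deg g_j=A_k\big(1+O(1/\kk)\big).
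\]
Let $D_k$ be the divisor \eqref{eq-D} with $Q_j=Q_j^0$.

\begin{lemma}\label{le-degree}
We have $\deg D_k\le\big(2p+2+O(1/\kk)\big)A_k$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a general pencil, given by subspaces $\Lambda'\subset\Lambda''$ of codimensions $p+1$ and $p-1$. Then $G$ misses $\Lambda'$, the map $\pi$ is transversal to $\Pi$, and $\pi^{-1}(\Pi)$ is isomorphic to the smooth curve $\Gamma:=G^{-1}(\Lambda'')$. By adjunction,
\[
\deg K_\Gamma=K_{(\P^1)^p}\cdot\Gamma+(p-1)d\le(p-1)d .
\]
By the Riemann--Hurwitz formula, $\Gamma\to\Pi$ has total ramification $\deg K_\Gamma+2d\le(p+1)d$. The function $z_j$ has degree $d/(p\deg g_j)$ on $\Gamma$, so $z_j^*Q_j^0$ contributes $O(d/k_j)$.
\end{proof}

\begin{lemma}\label{le-linear}
For every $a_0\in\Gr$, the hypothesis \eqref{eq-key} of Lemma~\ref{le-limit} holds with $V=V_{a_0}$ and $\Omega=\omega^p$.
\end{lemma}

\begin{proof}
Fix $\epsilon$ and $\rho$, and let $c$ be given by Proposition~\ref{pr-branches}. By Crofton's formula, the mean over $b\in\Gr$ of the number of points of $\pi^{-1}(b)$ with $z\notin\D_{t'_k}$ is the integral of $G^*\omega^p$ outside $\D_{t'_k}$. By \eqref{eq-compare} this is $O(A_k/\kk)$. Hence for some general $b\in B(a_0,c\rho)$, the fibre $\pi^{-1}(b)$ has $A_k-o(A_k)$ points over $\D_{t'_k}$. Proposition~\ref{pr-branches} gives at least
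\[
A_k-o(A_k)-(1+\epsilon)\nu(D_k,a_0,\rho)
\]
distinct maps $\sigma:B(a_0,2c\rho)\to\D_{t_k}$ with graphs in $\Sigma$. These graphs are connected components of $\pi^{-1}(B(a_0,2c\rho))$, so they are disjoint. Since $\int_{\D_{t_k}}F^*\omega^p=A_k+o(A_k)$, it suffices to attach to them distinct simple solutions of $F(z)\in\Lambda_{a_0}$.

The tensor product $\tau(z):=\bigotimes_j\tau_j(z_j)$ acts on $\P^N$ and on $\Gr$, and $F=\tau G$ on $\D_{t_k}$. Put $\beta(z):=\tau(z)^{-1}a_0$. The map $\beta$ is holomorphic and stays within $O(e^{-\kk/2})$ of $a_0$. The equations $F(z)\in\Lambda_{a_0}$ are the pull-back of the equations of $\Sigma$ under $z\mapsto(z,\beta(z))$.

For large $\kk$, Cauchy's estimates show that $\beta\circ\sigma$ is a contraction of the closed ball $\overline B(a_0,c\rho)$ into itself. Let $a_\sigma$ be its fixed point and put $z_\sigma:=\sigma(a_\sigma)$. Then $(z_\sigma,\beta(z_\sigma))$ lies on the graph of $\sigma$. So $F(z_\sigma)\in\Lambda_{a_0}$, and $z_\sigma$ determines $\sigma$.

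Near $z_\sigma$ the equations are equivalent to $z-\sigma(\beta(z))=0$. The linear maps $d\sigma\circ d\beta$ and $d\beta\circ d\sigma$ have the same non-zero eigenvalues, and the second is a contraction. Hence $\mathrm{Id}-d\sigma\circ d\beta$ is invertible, and the solution is simple.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th-linear}]
Lemmas \ref{le-limit}, \ref{le-degree} and \ref{le-linear} give a current $R$ of degree at most $2p+2$ with $\theta_F(V_a)\le\nu(R,a)$ for all $a$. The assertion on $\mathcal A$ follows from the theorems of Siu and Chow.

Let $\omega_{\Gr}$ be a K\"ahler form of degree one on $\Gr$. By Demailly's approximation theorem \cite[Prop.~3.7]{Dem}, there are closed currents $R_l\ge-\epsilon_l\omega_{\Gr}$ with analytic singularities and cohomologous to $R$, such that $\epsilon_l\to0$ and
\[
\nu(R,a)-m/l\le\nu(R_l,a)\le\nu(R,a).
\]
A pencil $\Pi\not\subset\mathcal A$ contains a point where $R_l$ has Lelong number zero, and the potentials of $R_l$ are bounded near that point. So $R_l+\epsilon_l\omega_{\Gr}$ restricts to a positive measure on $\Pi$ of mass at most $2p+2+\epsilon_l$. Its atom at $a$ is at least $\nu(R_l,a)$. Summing over a finite set of points and letting $l\to\infty$ gives \eqref{eq-relation}.

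It remains to show that equality can occur. Let each $X_j$ be an elliptic curve and let $f_j$ be its universal covering. Let $e$ be the degree of $X$ in $\P^N$. Take a very general pencil $\Pi$, given by $\Lambda'\subset\Lambda''$, so that $\Pi\not\subset\mathcal A$. Since $K_X$ is trivial, the curve $X\cap\Lambda''$ has canonical degree $(p-1)e$. It covers $\Pi$ with degree $e$, and so has $(p+1)e$ ramification points, all simple because the pencil is general.

If $V_a$ contains $\mu_a$ of these points, it has $e-2\mu_a$ transversal points. The preimage under $F$ of a point of $X$ is a translate of a lattice, with counting function asymptotic to $T_F(r)/e$. Hence $\theta_F(V_a)=2\mu_a/e$, and
\[
\sum_{a\in\Pi}\theta_F(V_a)=2p+2 . \qedhere
\]
\end{proof}

\end{document}
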